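\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\br}{\mathbf{r}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Tau functions and Goldstein-Petrich flows\\
for curves in Euclidean space of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Goldstein-Petrich hierarchy for curves in $\R^d$ is studied for arbitrary $d\ge2$. The position vector is represented as the logarithmic gradient of one $\tau$-function, which is positive for all real times. Conversely, every curve whose curvature is bounded together with its derivatives determines such a $\tau$-function, and the formula gives the unique global solution in this class. Miwa shifts of the same $\tau$-function yield discrete and semi-discrete motions of polygons. A converse is also proved for finite pieces of discrete motions.
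\end{abstract}

\section{Introduction}
Many soliton equations describe motions of curves. A basic example is the hierarchy of Goldstein and Petrich \cite{GP}, under which the curvature of a plane curve obeys the modified Korteweg-de Vries (mKdV) hierarchy. Langer and Perline \cite{LP} extended these flows to $\R^d$. There the second flow induces the vector mKdV equation
\begin{equation}\label{vmkdv}
\frac{\partial k}{\partial t}=k_{xxx}+\frac32|k|^2k_x ,
\end{equation}
where $x$ is the arc-length and $k\in\R^{d-1}$ is the curvature in a parallel frame.

For plane curves, the second flow and its discrete analogues were expressed by $\tau$-functions in \cite{IKMO1,IKMO2}. Kajiwara and Kakei \cite{KK} represented the whole planar hierarchy, and Matsuura's discrete motion \cite{Mat}, by $\tau$-functions of the Toda lattice hierarchy. Their theorem starts from a given $\tau$-function. It does not say which curves are obtained or whether the $\tau$-function can vanish, and it excludes the semi-discrete case. Outside the plane, $\tau$-function formulas are known for solitons of related models, such as the discrete local induction equation \cite{HIKMO} and the multi-component short pulse equation \cite{Matsuno}. Solitons of \eqref{vmkdv} were constructed by dressing in \cite{AP,Terng}. Terng \cite{Terng} also treated the Cauchy problem of the second curve flow, for rapidly decaying curvature and for closed curves with trivial normal holonomy.

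The purpose of this paper is to establish the formulas
\begin{equation}\label{main}
\br=2\,\nabla_\xi\log\tau(t,\xi)\big|_{\xi=0},\qquad
|k|^2=4\,\partial_x^2\log\tau(t,0)
\end{equation}
in every dimension, together with their converse. Here $t=(x,t_2,\dots,t_n)$ collects any finite number of times, $\xi\in\R^d$ is an auxiliary variable, and $\tau^4$ is a Fredholm determinant. We prove the following.
\begin{itemize}
\item The function $\tau$ is positive for all real $t$, and \eqref{main} solves the hierarchy (Theorem \ref{thm:rep}).
\item Every initial curve whose curvature is bounded together with its derivatives is obtained, and \eqref{main} is the unique solution in this class (Theorem \ref{thm:conv}). No decay, periodicity or spectral condition is required.
\item The same formula gives discrete and semi-discrete motions of polygons in $\R^d$ (Theorem \ref{thm:disc}). Under a mild condition, every finite piece of a discrete motion is obtained (Theorem \ref{thm:dconv}).
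\end{itemize}

Our $\tau$-function is of Segal-Wilson type \cite{SW}, written as a Szeg\H{o}-Widom determinant as in \cite{Caf}. The idea of replacing the circle by an unbounded contour, and of taking Weyl functions as the symbol, is due to Kotani \cite{Kot} for the KdV equation. Kotani, Wang, Xu and Zhang \cite{KWXZ} used contours of the shape adopted here to construct global flows for the cubic nonlinear Schr\"odinger equation without decay. For $d\le3$ our curvature equations belong to the hierarchy of that equation, and we claim no novelty for their global solvability. The new points are the representation of the curve itself, its completeness, and the passage to all $d$. We also use Zhou's vanishing argument \cite{Zhou} and Sym's formula \cite{Sym}. Unlike \cite{KK}, we do not work with bilinear identities.

\section{Goldstein-Petrich flows for curves in $\R^d$}
Let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$. We identify $\R^d$ with the span of $e_1,\dots,e_d$ and $\R^{d-1}$ with the span of $e_2,\dots,e_d$. Put
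\[
u\wedge v=uv^T-vu^T,\quad \hat p=p\wedge e_0\ \ (p\in\R^d),\quad
J=\hat e_1,\quad \sigma=\mathrm{diag}(-1,1,\dots,1).
\]
Then $[\hat p,\hat q]=q\wedge p$ and $\tr\hat p\hat q=-2p\cdot q$. Elements of $SO(d)$ are extended so as to fix $e_0$.

Let $\br(x)\in\R^d$ be a smooth curve parameterized by arc-length. A parallel frame $A(x)\in SO(d)$ and the curvature $k(x)\in\R^{d-1}$ are defined by
\[
\br_x=Ae_1,\qquad A_x=AK,\qquad K=k\wedge e_1 .
\]
We say that $\br$ has \emph{bounded geometry} if $k$ and all its derivatives are bounded on $\R$. Every smooth closed curve has this property.

Set $U=\la J+K$, and denote the gauge action by $S\cdot U=SUS^{-1}-S_xS^{-1}$. Let $\mathfrak z$ and $\mathfrak m_\pm$ be the eigenspaces of $\ad J$ in $\mathfrak{so}(d+1,\C)$ for the eigenvalues $0$ and $\pm i$. With $\mathfrak m=\mathfrak m_+\oplus\mathfrak m_-$ we have
\[
\mathfrak{so}(d+1,\C)=\mathfrak z\oplus\mathfrak m,\qquad
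[\mathfrak z,\mathfrak m_\pm]\subset\mathfrak m_\pm,\qquad
[\mathfrak m,\mathfrak m]\subset\mathfrak z,\qquad K\in\mathfrak m .
\]

\begin{lem}\label{lem:gauge}
Let $\Delta(x)\in\mathfrak z$ and $\rho(x)\in\mathfrak m$. Suppose that $X(x)\in\mathfrak m$ is small, or is a formal series in $\la^{-1}$ without constant term, and that
\begin{equation}\label{ric}
X_x+[\Delta,X]=\psi(\ad X)\rho,\qquad \psi(z)=z\coth z .
\end{equation}
Then $e^X\cdot(\Delta+\rho)=\Delta+\tanh(\frac12\ad X)\rho\in\mathfrak z$.
\end{lem}
\begin{proof}
With $z=\ad X$, the left-hand side is $e^z(\Delta+\rho)-z^{-1}(e^z-1)X_x$. Insert $X_x=z\Delta+\psi(z)\rho$ and use $e^z-(e^z-1)\coth z=\tanh(z/2)$.
\end{proof}

For $\Delta=\la J$ and $\rho=K$, equation \eqref{ric} has a unique formal solution $\mathcal X=\sum_{j\ge1}X_j\la^{-j}$, because $\ad J$ is invertible on $\mathfrak m$. The $X_j$ are real differential polynomials in $k$, and $\sigma X_j\sigma=(-1)^jX_j$. This is the usual dressing of Drinfeld and Sokolov \cite{DS}. The series $\cQ=e^{-\mathcal X}Je^{\mathcal X}$ satisfies
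\begin{equation}\label{Q}
\cQ=J+O(\la^{-1}),\qquad \cQ_x=[\cQ,U],\qquad \cQ^3=-\cQ .
\end{equation}
These conditions determine $\cQ$. Indeed, the leading coefficient $Z$ of the difference of two solutions satisfies $[Z,J]=0$ and $(3J^2+1)Z=0$, so $Z=0$.

Let $\chi_j=(-1)^{j-1}\la^{2j-1}$, and let $(\ )_+$ denote the polynomial part in $\la$. By the symmetry under $\sigma$ we may write
\[
V_j=(\chi_j\cQ)_+=\eta^{(j)}\wedge e_1+\Xi^{(j)}
+\la\,(\alpha^{(j)}e_1+\beta^{(j)})\wedge e_0+O(\la^2)\qquad(\la\to0),
\]
where $\alpha^{(j)}\in\R$, $\beta^{(j)},\eta^{(j)}\in\R^{d-1}$ and $\Xi^{(j)}\in\mathfrak{so}(d-1)$. Equation \eqref{Q} gives $\alpha^{(1)}=1$, $\beta^{(1)}=0$ and
\begin{equation}\label{rec}
\begin{aligned}
&\eta^{(j)}=\beta^{(j)}_x+\alpha^{(j)}k, && \alpha^{(j)}_x=k\cdot\beta^{(j)},\\
&\beta^{(j+1)}=\eta^{(j)}_x-\Xi^{(j)}k, && \Xi^{(j)}_x=k\wedge\eta^{(j)} .
\end{aligned}
\end{equation}
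The \emph{Goldstein-Petrich hierarchy} in $\R^d$ is the system
\begin{equation}\label{GP}
\frac{\partial\br}{\partial t_j}=A\bigl(\alpha^{(j)}e_1+\beta^{(j)}\bigr),\qquad t_1=x .
\end{equation}
The right-hand side does not depend on the choice of parallel frame. For example, $\alpha^{(2)}=|k|^2/2$ and $\beta^{(2)}=k_x$, and $\beta^{(3)}$ is the right-hand side of \eqref{vmkdv}. If $d=2$, then $\Xi^{(j)}=0$ and \eqref{rec} is the recursion used in \cite{GP,KK}.

\begin{prop}[cf.\ \cite{Terng}]\label{prop:frame}
Let $\br(x,s)$ solve the $j$-th flow with time $s$, with $\br(0,0)=0$ and $A(0,0)=I$. The parallel frames can be chosen so that
\begin{equation}\label{lax}
F_x=FU,\qquad F_s=FV_j,\qquad F(0,0)=I
\end{equation}
has a solution, entire in $\la$. It satisfies
\begin{equation}\label{sym}
F|_{\la=0}=A,\qquad (\partial_\la F)F^{-1}|_{\la=0}=\hat\br .
\end{equation}
\end{prop}
\begin{proof}
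By \eqref{rec}, $(Ae_1)_s=A\eta^{(j)}$. Hence $A^{-1}A_s=\eta^{(j)}\wedge e_1+\tilde\Xi$ with $\tilde\Xi\in\mathfrak{so}(d-1)$, and compatibility with $A_x=AK$ gives $\tilde\Xi_x=\Xi^{(j)}_x$. An $s$-dependent rotation of the normal frame achieves $\tilde\Xi=\Xi^{(j)}$. Thus $U_s=(V_j)_x-[V_j,U]$ at $\la=0$. By \eqref{Q} the right-hand side is a polynomial in $\la$ that is bounded at infinity, so the equation holds for all $\la$. Finally, $(\partial_\la F)F^{-1}$ has $s$-derivative $F(\partial_\la V_j)F^{-1}$ and $x$-derivative $FJF^{-1}$. At $\la=0$ these are the derivatives of $\hat\br$.
\end{proof}

\section{Toeplitz operators and $\tau$-functions}
Fix $n\ge1$ and $c>0$. Put $h(u)=c(1+u^2)^{-n}$ and $\jp\la=(1+|\la|^2)^{1/2}$. For $0<\theta\le1$ define
\[
D_-^\theta=\{\la\in\C : |\im\la|>\theta\,h(\operatorname{Re}\la)\},\qquad
\Gamma^\theta=\partial D_-^\theta .
\]
We write $D_-=D_-^1$, $\Gamma=\Gamma^1$ and $D_+=\C\setminus\overline{D_-}\supset\R$. Each $\Gamma^\theta$ consists of two Lipschitz graphs, oriented with the real axis on their left. If $\theta\neq\theta'$ and $\la\in\Gamma^\theta$, then
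\begin{equation}\label{dist}
\operatorname{dist}(\la,\Gamma^{\theta'})\ge C^{-1}\jp\la^{-2n},\qquad
\int_{\Gamma^{\theta'}}\frac{|dz|}{|z-\la|^2}\le C\jp\la^{2n}.
\end{equation}

For $f\in L^2(\Gamma;\C^{d+1})$ let $\mathcal Cf(z)=\frac1{2\pi i}\int_\Gamma\frac{f(\la)}{\la-z}d\la$. We use the following standard fact \cite{David}: the boundary values $P_\pm f$ of $\pm\mathcal Cf$ from $D_\pm$ exist almost everywhere, $P_\pm$ are bounded on $L^2$, and $P_++P_-=1$. In particular $\mathcal Cf=0$ implies $f=0$, so rational functions are dense. On these, $P_\pm$ give the partial fraction decomposition. Hence $L^2=H_+\oplus H_-$, where $H_\pm=P_\pm L^2$ is the closure of the rational functions that vanish at infinity and have poles only in $D_\mp$. Elements of $H_\pm$ extend holomorphically to $D_\pm$ by $\pm\mathcal C$. By Cauchy's theorem, a function that is holomorphic near $\overline{D_\pm}$ and $O(\la^{-1})$ there belongs to $H_\pm$.

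We consider matrix functions satisfying
\begin{equation}\label{real}
\gamma(\la)^T\gamma(\la)=I,\qquad
\overline{\gamma(\bar\la)}=\gamma(\la),\qquad
\sigma\gamma(\la)\sigma=\gamma(-\la).
\end{equation}
Let $\G_+$ be the group of those that are holomorphic near $\overline{D_+}$ and bounded on $\overline{D_+}$. Let $\G_-$ be the group of those that are holomorphic on some $D_-^\theta$ with $\theta<1$ and have there a uniform asymptotic expansion
\[
g(\la)=I+g_1\la^{-1}+\dots+g_{m-1}\la^{-m+1}+O(\la^{-m})\qquad(m=1,2,\dots).
\]
Multiplication by $\G_\pm$ preserves $H_\pm$. The Toeplitz operators $T(\gamma)=P_+\gamma|_{H_+}$ therefore satisfy
\begin{equation}\label{rule}
T(\gamma\gamma')=T(\gamma)T(\gamma')\quad\text{if }\gamma\in\G_-\text{ or }\gamma'\in\G_+ .
\end{equation}

\begin{lem}\label{lem:tr}
Let $g\in\G_-$ and $E\in\G_+$. For each $m$ there is $R\in\G_+$, holomorphic at infinity, with $g-R=O(\la^{-m})$ on $\overline{D_+}\cap D_-^\theta$. The operator $P_-E^{-1}gP_+$ is of trace class.
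\end{lem}
\begin{proof}
Write $\log g\sim\sum_jZ_j\la^{-j}$ and $\varrho=\la^{2m-1}/(\la^{2m}+B^{2m})$, with $B>0$ so large that $\varrho$ has no poles in $|\im\la|\le c$. Then $R=\exp\sum_{j<m}Z_j\varrho^j$ has the required properties.

Let $\Gamma'=\Gamma^{\theta'}$ with $\theta<\theta'<1$. Since $E^{-1}R$ preserves $H_+$, for $f\in H_+$ and $z\in D_-$ we have
\[
(P_-E^{-1}gf)(z)=\frac1{2\pi i}\int_{\Gamma'}\frac{E^{-1}(\la)(g-R)(\la)f(\la)}{z-\la}\,d\la .
\]
The contour may be moved to $\Gamma'$ for rational $f$, and hence for all $f$ by continuity. Thus the operator factors as
\begin{equation}\label{AB}
P_-E^{-1}g|_{H_+}=\mathcal A\mathcal B,\qquad
\mathcal Bf=\jp\la^{-m/2}\,\mathcal Cf|_{\Gamma'}\in L^2(\Gamma').
\end{equation}
By \eqref{dist}, both factors have square-integrable kernels if $m>2n+1$.
\end{proof}

For $\gamma=E^{-1}g$ it follows that $1-T(\gamma^{-1})T(\gamma)=P_+\gamma^{-1}P_-\gamma|_{H_+}$ is of trace class. We define
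\begin{equation}\label{D}
\cD(E,g)=\det\bigl(T(\gamma^{-1})T(\gamma)\bigr)
=\det\bigl(1-P_+\gamma^{-1}P_-E^{-1}P_-g|_{H_+}\bigr).
\end{equation}

\begin{prop}\label{prop:fact}
For all $E\in\G_+$ and $g\in\G_-$, the number $\cD(E,g)$ is real and nonzero. There are $F\in\G_+$ and $M\in\G_-$ such that
\begin{equation}\label{fact}
gF=EM .
\end{equation}
They are unique among pairs that are holomorphic near, and bounded on, $\overline{D_+}$ and $\overline{D_-}$ respectively, with $M\to I$ at infinity.
\end{prop}
\begin{proof}
\emph{Invertibility.} The operator $T(\gamma^{-1})=T(g^{-1})T(E)$ is invertible by \eqref{rule}. So $T(\gamma)$ is Fredholm of index zero, and it suffices to show that it is injective. Consider the continuous form
\[
\Phi(f)=\int_{\Gamma\cap\{\im\la>0\}}f(\bar\la)^*f(\la)\,d\la ,
\]
integrated from left to right. By \eqref{real}, $\Phi(\gamma f)=\Phi(f)$. For rational $f$, Cauchy's theorem gives $\Phi(f)=0$ if $f\in H_-$, and $\Phi(f)=\int_\R|f|^2$ if $f\in H_+$. By approximation and Fatou's lemma, $\Phi=0$ on $H_-$ and $\Phi(f)\ge\int_\R|f|^2$ on $H_+$. If $T(\gamma)f=0$, then $\gamma f\in H_-$. Hence $f$ vanishes on $\R$, and $f=0$. This proves $\cD\ne0$. The determinant is real because $f\mapsto\overline{f(\bar\la)}$ commutes with $P_\pm$ and $\gamma$.

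\emph{Existence.} Take $R$ as in Lemma \ref{lem:tr} with $m$ large, and put
\[
v=\gamma R^{-1}E=I+\omega,\qquad \omega=E^{-1}(gR^{-1}-I)E=O(\la^{-m}).
\]
Since $T(v)=T(\gamma)T(R^{-1}E)$ is invertible, we can solve
\begin{equation}\label{N}
T(v)(N-I)=-P_+\omega
\end{equation}
with the columns of $N-I$ in $H_+$. Equivalently, $N=I-\mathcal C(\omega N)$ in $D_+$. Choose $\theta<\theta'<\theta''<1$, put $\Gamma'=\Gamma^{\theta'}$, and define
\begin{equation}\label{M}
M(z)=I+\frac1{2\pi i}\int_{\Gamma'}\frac{\omega(\la)N(\la)}{z-\la}\,d\la\qquad(z\in D_-^{\theta'}).
\end{equation}
By \eqref{dist}, $N=O(\jp\la^n)$ on $\Gamma'$. Using
\[
\frac1{z-\la}=\sum_{j<l}\frac{\la^j}{z^{j+1}}+\frac{\la^l}{z^l(z-\la)},
\]
we see that $M$ has an expansion on $D_-^{\theta''}$ to an order that tends to infinity with $m$. Moving the contour in $\mathcal C(\omega N)$ from $\Gamma$ to $\Gamma'$ gives $vN=M$ between the two contours. So $N$ extends across $\Gamma$. It is bounded on $\overline{D_+}$: in $D_-^{\theta''}$ because $N=v^{-1}M$, and elsewhere by its Cauchy integral and \eqref{dist}. Then $F=R^{-1}EN$ satisfies \eqref{fact}.

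\emph{Uniqueness.} For two solutions, possibly equal, $F^T\tilde F=M^T\tilde M$ on $\Gamma$. By Liouville's theorem both sides equal $I$. This gives orthogonality and uniqueness. Uniqueness implies the other two conditions in \eqref{real}. It also shows that $M$ is independent of $m$, so $M\in\G_-$.
\end{proof}

\begin{prop}\label{prop:coc}
Let $gF=EM$ as in \eqref{fact}. For $g'\in\G_-$ and $E'\in\G_+$,
\begin{equation}\label{coc}
\cD(E,gg')=\cD(E,g)\,\cD(F,g'),\qquad
\cD(EE',g)=\cD(E,g)\,\cD(E',M).
\end{equation}
Moreover, $(\partial_\la F)F^{-1}|_{\la=0}=\hat\br$ for some $\br\in\R^d$, and
\begin{equation}\label{grad}
\cD(E,g\,e^{\hat\xi/\la})=\cD(E,g)\bigl(1+2\,\br\cdot\xi+O(|\xi|^2)\bigr)\qquad(\xi\in\R^d).
\end{equation}
\end{prop}
\begin{proof}
Put $\mathcal T=T(\gamma^{-1})T(\gamma)$. From \eqref{rule}, $\gamma=MF^{-1}$ and $T(M)=T(\gamma)T(F)$ we obtain
\begin{align*}
T(g'^{-1}\gamma^{-1})T(\gamma g')
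&=\bigl[T(g')^{-1}\mathcal T\,T(g')\bigr]\,T(g'^{-1}F)T(F^{-1}g'),\\
T(\gamma^{-1}E')T(E'^{-1}\gamma)
&=\mathcal T\,T(F)\bigl[T(M^{-1}E')T(E'^{-1}M)\bigr]T(F)^{-1}.
\end{align*}
Taking determinants gives \eqref{coc}.

By \eqref{real}, $(\partial_\la F)F^{-1}|_{\la=0}$ is real, skew-symmetric and anticommutes with $\sigma$. It is therefore of the form $\hat\br$. The operator $P_-\la^{-j}P_+$ has rank at most $j(d+1)$ and norm at most $C^j$. Hence, up to $O(|\xi|^2)$ in trace norm, $P_-e^{\hat\xi/\la}|_{H_+}$ is the map $f\mapsto\hat\xi f(0)/\la$. To the same order, \eqref{D} shows that $\cD(F,e^{\hat\xi/\la})$ is the determinant of the identity minus
\[
f\longmapsto P_+FP_-F^{-1}\frac{\hat\xi f(0)}{\la}
=\frac{F(\la)-F(0)}{\la}\,F(0)^{-1}\hat\xi f(0).
\]
The trace of this map is $\tr\hat\br\hat\xi=-2\br\cdot\xi$. Now \eqref{grad} follows from \eqref{coc}.
\end{proof}

\section{Representation formulas}
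\subsection{Goldstein-Petrich flows on smooth curves}
The functions $\im\chi_j$, $j\le n$, are bounded on $D_+$. Hence
\[
E(t)=\exp\Bigl(\sum_{j=1}^nt_j\chi_j(\la)J\Bigr)\in\G_+\qquad(t\in\R^n).
\]
Multiplication by $E(t)^{\pm1}$ is strongly continuous in $t$, and $P_-gP_+$ is of trace class. By \eqref{D}, $\cD(E(t),g)$ is continuous in $t$. It is real, nonzero and equal to $1$ at $t=0$, so it is positive. For $g\in\G_-$ we may therefore define the \emph{$\tau$-function}
\begin{equation}\label{tau}
\tau(t,\xi)=\cD\bigl(E(t),\,g\,e^{\hat\xi/\la}\bigr)^{1/4}>0\qquad(t\in\R^n,\ \xi\in\R^d).
\end{equation}

\begin{thm}[Representation formula in $\R^d$]\label{thm:rep}
For every $g\in\G_-$, the function $\tau$ is smooth in $t$, and
\[
\br(t)=2\,\nabla_\xi\log\tau(t,\xi)\big|_{\xi=0}
\]
is a smooth solution of \eqref{GP}, $j=1,\dots,n$, on all of $\R^n$. The variable $x=t_1$ is the arc-length, and $|k|^2=4\,\partial_x^2\log\tau(t,0)$.
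\end{thm}
\begin{proof}
Let $gF(t)=E(t)M(t)$. By \eqref{grad}, $\hat\br=(\partial_\la F)F^{-1}|_{\la=0}$.

Each $t$-derivative of $\omega$ costs at most a factor $\la^{2n-1}$, and $m$ is arbitrary. So \eqref{N} and \eqref{M} show that $F$ and $M$ are smooth in $t$, that the expansion $M\sim I+\sum M_l\la^{-l}$ may be differentiated, and that the derivatives of $F$ grow at most polynomially on $D_+$. Differentiating \eqref{fact} gives
\begin{equation}\label{sato}
F^{-1}\partial_{t_j}F=\chi_jM^{-1}JM+M^{-1}\partial_{t_j}M .
\end{equation}
By Liouville's theorem both sides equal $(\chi_jM^{-1}JM)_+$.

By \eqref{real}, $M_1=\hat p$ for some $p\in\R^d$. For $j=1$ we obtain $F_x=FU$ with $K=[J,M_1]=k\wedge e_1$, where $k$ is the component of $p$ in $\R^{d-1}$. We also obtain
\begin{equation}\label{Mx}
M_x+\la JM=MU .
\end{equation}
Consequently the expansion of $M^{-1}JM$ satisfies \eqref{Q} and equals $\cQ$. Thus $\partial_{t_j}F=FV_j$.

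The matrix $A=F|_{\la=0}$ is real, orthogonal and commutes with $\sigma$. It equals $I$ at $t=0$, so $A\in SO(d)$. We have $A_x=AK$ and $\partial_{t_j}\hat\br=A(\partial_\la V_j)|_{\la=0}A^{-1}$, which is \eqref{GP}. In particular $\br_x=Ae_1$.

In the Appendix we show that $\tau$ is smooth in $t$ and that $4\,\partial_x\log\tau(t,0)=-\tr JM_1$. The coefficient of $\la^{-1}$ in \eqref{Mx} is $(M_1)_x+[J,M_2]=M_1K$. It gives $\partial_x\tr JM_1=\tr JM_1K=-|k|^2$.
\end{proof}

\noindent\textbf{Remark:}
In the planar formula $Z=-\partial_{x_1}\log\tau(0)$ of \cite{KK}, the position is the derivative along a Toda time of the opposite weight. Our variable $\xi$ replaces that time. The generators $\hat\xi/\la$ for different directions do not commute, but \eqref{grad} involves them only to first order. Any rational $g$ with \eqref{real} and $g(\infty)=I$ lies in $\G_-$ for large $c$. In that case $P_-gP_+$ has finite rank, and $\tau(t,0)^4$ is a finite determinant.

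\subsection{Discrete and semi-discrete flows on discrete curves}
For $0\ne w\in\R^d$ let $s_w$ be the reflection of $\R^d$ in $w^\perp$, and let
\[
C_w(\la)=\Bigl(I+\frac\la2\hat w\Bigr)\Bigl(I-\frac\la2\hat w\Bigr)^{-1}
=I+\frac{\la\hat w+\la^2\hat w^2/2}{1+|w|^2\la^2/4}.
\]
Then $C_w(\infty)=\mathrm{diag}(-1,s_w)$. The residue of $C_w$ at $2i/|w|$ has rank one, and its image is spanned by $e_0+iw/|w|$. For real $a$ with $0<|a|<2/c$ we have
\[
\ell_a:=C_{ae_1}=\exp\bigl(2\arctan(a\la/2)J\bigr)\in\G_+ .
\]
Multiplication of $E(t)$ by $\ell_a$ is the Miwa shift $t_j\mapsto t_j+2(a/2)^{2j-1}/(2j-1)$, applied to all $j\ge1$.

\begin{lem}\label{lem:step}
Let $gF=EM$ and $g\tilde F=E\ell_a\tilde M$. Then
\begin{equation}\label{step}
F^{-1}\tilde F=C_w(\la)\,s_ws_{e_1},\qquad |w|=|a| .
\end{equation}
The vector $w$ is determined by
\begin{equation}\label{dir}
e_0+i\,w/|a|\ \in\ \C\,M(2i/|a|)^{-1}\bigl(e_0+i\operatorname{sgn}(a)\,e_1\bigr).
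\end{equation}
\end{lem}
\begin{proof}
The function $L=F^{-1}\tilde F=M^{-1}\ell_a\tilde M$ is holomorphic except for simple poles at $\pm2i/a$ with residues of rank one, and it is bounded at infinity. So it is rational, with $L(\infty)=\ell_a(\infty)$. Write
\[
L(\la)L(0)^{-1}=I+\frac{\la X+\la^2Y}{1+a^2\la^2/4}.
\]
By \eqref{real}, $X=\hat w$ for some $w\in\R^d$, $Y=\mathrm{diag}(y_0,Y_1)$, and $Y+Y^T=X^2$. The last relation says $y_0=-|w|^2/2$ and $Y_1+Y_1^T=-ww^T$. The residue at $2i/a$ is proportional to
\[
Y-\frac{ia}2X=\begin{bmatrix}y_0&\frac{ia}2w^T\\[1mm]-\frac{ia}2w&Y_1\end{bmatrix}.
\]
If $w=0$, this matrix is skew-symmetric and cannot have rank one. Hence $w\ne0$, and the rank condition gives $Y_1=-a^2ww^T/(2|w|^2)$. Therefore $|w|=|a|$ and $Y=X^2/2$, that is, $L=C_wL(0)$. Evaluation at infinity gives $L(0)=s_ws_{e_1}$. Comparing the images of the residues gives \eqref{dir}.
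\end{proof}

Take real numbers $a_p,b_q$ $(p,q\in\mathbb Z)$ with absolute values in $(0,2/c)$. Define $E_{p,q}(t)$ by
\[
E_{0,0}=E(t),\qquad E_{p+1,q}=E_{p,q}\,\ell_{a_p},\qquad E_{p,q+1}=E_{p,q}\,\ell_{b_q}.
\]
Scaling $t$ and all the $a_p,b_q$ to zero shows, as before, that $\cD(E_{p,q},g)>0$. Let $\tau_{p,q}$ be \eqref{tau} with $E_{p,q}(t)$ in place of $E(t)$.

\begin{thm}[Representation formula for discrete curves in $\R^d$]\label{thm:disc}
Set $\br_{p,q}(t)=2\,\nabla_\xi\log\tau_{p,q}|_{\xi=0}$. Then
\begin{equation}\label{len}
|\br_{p+1,q}-\br_{p,q}|=|a_p|,\qquad |\br_{p,q+1}-\br_{p,q}|=|b_q| ,
\end{equation}
and, whenever $a_p^2\ne b_q^2$,
\begin{equation}\label{quad}
\br_{p+1,q+1}-\br_{p,q}=(a_p^2-b_q^2)\,
\frac{\br_{p+1,q}-\br_{p,q+1}}{|\br_{p+1,q}-\br_{p,q+1}|^2}.
\end{equation}
Each $\br_{p,q}$ solves \eqref{GP} in $t$, and
\begin{equation}\label{semi}
\partial_x\br_{p+1,q}=-s_{\mathbf w}\,\partial_x\br_{p,q},\qquad
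\mathbf w=\br_{p+1,q}-\br_{p,q}.
\end{equation}
\end{thm}
\begin{proof}
By \eqref{step}, $A=F|_{\la=0}$ lies in $SO(d)$ at every lattice point. Since $\ell_a$ commutes with $J$, the proof of Theorem \ref{thm:rep} applies to each $\br_{p,q}$. From \eqref{grad} and \eqref{step}, one step changes $\br$ by $\mathbf w=Aw$. This proves \eqref{len}. The new frame is $As_ws_{e_1}$, which proves \eqref{semi}.

The same step multiplies $FA^{-1}$ on the right by $C_{\mathbf w}$. Let $\mathbf w_1$, $\mathbf w_2$ and $\mathbf d$ be the vectors from $\br_{p,q}$ to $\br_{p+1,q}$, $\br_{p,q+1}$ and $\br_{p+1,q+1}$. Then
\[
C_{\mathbf w_1}C_{\mathbf d-\mathbf w_1}=C_{\mathbf w_2}C_{\mathbf d-\mathbf w_2}.
\]
The skew-symmetric part of the coefficient of $\la^2$ gives $\mathbf d\wedge(\mathbf w_1-\mathbf w_2)=0$. The four lengths in \eqref{len} give $\mathbf d\cdot(\mathbf w_1-\mathbf w_2)=a_p^2-b_q^2$. These two relations imply \eqref{quad}.
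\end{proof}

\noindent\textbf{Remark:}
For $d=2$, \eqref{quad} is the reflection rule of the discrete mKdV motion \cite{Mat,IKMO1}, and \eqref{semi} is the semi-discrete motion of \cite{IKMO2}. In $\R^d$ they are the discrete and the continuous bicycle correspondence; see \cite{BLPT}. By \eqref{len}, every $t_j$ moves the polygon $p\mapsto\br_{p,q}$ without changing its edge lengths.

\section{Construction of $\tau$-functions from curves}
\subsection{Smooth curves}
We first turn the formal dressing into a holomorphic one. Let
\[
S=\exp\sum_{j=1}^{2n+1}X_j\la^{-j}.
\]

\begin{prop}\label{prop:weyl}
Let $\br$ have bounded geometry. If $c$ is large enough, there is a bounded $\mathfrak m$-valued function $X(x,\la)=O(\la^{-1})$ on $\R\times D_-^{1/2}$ with the following properties.
\begin{enumerate}
\item[(i)] $W(x)=e^XS$ belongs to $\G_-$, and its expansion on $D_-^{1/2}$ is uniform in $x$.
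\item[(ii)] $\tilde U=W\cdot U$ lies in $\mathfrak z$, and
$\|\frac12(\tilde U+\tilde U^*)-i(\im\la)J\|\le\frac14|\im\la|$.
\end{enumerate}
The threshold for $c$ and all constants depend only on $n$, $d$ and bounds for $k$ and its derivatives.
\end{prop}
\begin{proof}
On $D_-^{1/2}$ we have $|\im\la|\ge\frac c2\jp\la^{-2n}$, and the infimum of $|\la|$ tends to infinity with $c$. Write $S\cdot U=\Delta+\rho$ with $\Delta\in\mathfrak z$ and $\rho\in\mathfrak m$. Both $\Delta-\la J$ and $\rho$ are entire in $\la^{-1}$, with real coefficients. Since $e^{\mathcal X}S^{-1}=I+O(\la^{-2n-2})$, Lemma \ref{lem:gauge} shows that, uniformly in $x$,
\[
\Delta=\la J+O(\la^{-1}),\qquad \rho=O(\la^{-2n-1}).
\]
Moreover $\Delta(\la)^*=-\Delta(\bar\la)$, so
\begin{equation}\label{herm}
\tfrac12(\Delta+\Delta^*)=i(\im\la)J+O(|\im\la|\,|\la|^{-2}).
\end{equation}

For large $c$, the Hermitian part of $\ad\Delta$ on $\mathfrak m_\pm$ is therefore within $\frac12|\im\la|$ of $\mp\im\la$. Integrate from $-\infty$ on one of these spaces and from $+\infty$ on the other. This shows that $\mathcal L=\partial_x+\ad\Delta$ is invertible on bounded continuous $\mathfrak m$-valued functions, with $\|\mathcal L^{-1}\|\le C/|\im\la|$. Thus $\|\mathcal L^{-1}\|\sup_x\|\rho\|\le C/(c|\la|)$, and
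\[
X\longmapsto\mathcal L^{-1}\psi(\ad X)\rho
\]
is a contraction of a fixed small ball. Its fixed point solves \eqref{ric}, is $O(\la^{-1})$, and is holomorphic in $\la$. By uniqueness it has the symmetries of $\Delta$ and $\rho$, so $W$ satisfies \eqref{real}.

Equation \eqref{ric} for this $\Delta$ and $\rho$ also has a formal solution, whose coefficients are differential polynomials in $k$. Its truncation at order $l$ satisfies \eqref{ric} up to $O(\la^{-l})$. By the contraction estimate, the truncation differs from $X$ by $O(\la^{2n-l})$. This proves (i). By Lemma \ref{lem:gauge}, $\tilde U\in\mathfrak z$ and $\tilde U-\Delta=O(\la^{-2n-2})$. Together with \eqref{herm} this proves (ii).
\end{proof}

We call $W(x)$ the \emph{Weyl loop} of the curve at $x$.

\begin{lem}\label{lem:evol}
Let $\br(x,s)$ and $F$ be as in Proposition \ref{prop:frame}, with $j\le n$. Suppose that $s$ lies in a compact interval containing $0$, possibly $\{0\}$, on which the curves have uniformly bounded geometry. Choose $c$ so that Proposition \ref{prop:weyl} applies to all of them, and put $g=W(0,0)$. Then $Y=gFW^{-1}$ commutes with $J$, and $F(x,s)$ is the factor in \eqref{fact} for $E=\exp\bigl((x\chi_1+s\chi_j)J\bigr)$.
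\end{lem}
\begin{proof}
Fix $\la\in D_-^{1/2}$. We decompose matrices into blocks according to the eigenvalues $i\varepsilon$ of $J$, where $\varepsilon=0,\pm1$. Since $Y_x=Y\tilde U$, we have $Y(x,s)=Y(0,s)Z(x,s)$, where $Z$ is block diagonal and $Z(0,s)=I$. By Proposition \ref{prop:weyl}(ii), the singular values of the block $Z_\varepsilon(x,s)$ lie between the two numbers
\[
\exp\bigl(-\varepsilon x\im\la\pm\tfrac14|x\im\la|\bigr).
\]
Because $Y(0,0)=I$,
\[
Z(x,0)^{-1}Y(0,s)Z(x,s)=W(x,0)\,F(x,0)^{-1}F(x,s)\,W(x,s)^{-1}.
\]
The right-hand side is bounded in $x$, since $V_j$ is. A nonzero off-diagonal block of $Y(0,s)$ would make the left-hand side grow exponentially at one end of $\R$. Hence $Y$ is block diagonal.

Now fix $(x,s)$ and put $\chi=x\chi_1+s\chi_j$. Let a prime denote differentiation along the segment $(ux,us)$, $0\le u\le1$. We have $F'=F(\chi\cQ)_+$ and $S\cQ S^{-1}=J+O(\la^{-2n-2})$. Therefore $\hat Y=gFS^{-1}=Ye^X$ satisfies
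\[
\hat Y'=\hat Y\bigl(\chi J+O(\la^{-1})\bigr).
\]
Let $\flat$ denote the block diagonal part, and put $B=\hat Y^\flat=Y(e^X)^\flat$. Taking block diagonal parts gives $B'=B(\chi J+O(\la^{-1}))$. Since $B$ commutes with $J$,
\[
(e^{-u\chi J}B)'=e^{-u\chi J}B\cdot O(\la^{-1}),\qquad B|_{u=0}=I+O(\la^{-1}).
\]
By Gronwall's inequality, $E^{-1}B=I+O(\la^{-1})$ at $u=1$. Consequently the holomorphic function $M=E^{-1}gF=E^{-1}YW$ is $I+O(\la^{-1})$ on $D_-^{1/2}$.

Finally, the Hermitian part of $(\chi\cQ)_+$ is $O(|\im\la|\jp\la^{2n-2})$, which is bounded on $D_+$. So $F$ is bounded on $\overline{D_+}$, and the uniqueness in Proposition \ref{prop:fact} applies.
\end{proof}

\begin{thm}[Completeness of the representation formula]\label{thm:conv}
Let $\br_0$ be any curve of bounded geometry in $\R^d$, placed so that $\br_0(0)=0$ and $A(0)=I$. Let $n\ge2$, let $g$ be the Weyl loop of $\br_0$ at $x=0$, and let $\br(t)$ be the solution given by Theorem \ref{thm:rep}.
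\begin{enumerate}
\item[(i)] $\br(x,0,\dots,0)=\br_0(x)$.
\item[(ii)] The curves $\br(\,\cdot\,,t_2,\dots,t_n)$ have bounded geometry, uniformly for $(t_2,\dots,t_n)$ in compact sets.
\item[(iii)] Let $2\le j\le n$. Every smooth solution of the $j$-th flow that starts from $\br_0$, and has bounded geometry locally uniformly in time, coincides with $\br$.
\end{enumerate}
In particular, if $\br_0$ is closed, then the curves remain closed.
\end{thm}
\begin{proof}
Statement (i) follows from Lemma \ref{lem:evol} with $s=0$, together with \eqref{sym} and \eqref{grad}.

For (ii), identify $y\in\R$ with $(y,0,\dots,0)\in\R^n$. By Lemma \ref{lem:evol}, the element
\[
Z_y=M(y)W(y)^{-1}=E(y)^{-1}gF(y)W(y)^{-1}\in\G_-
\]
commutes with $J$. Hence
\[
W(y)\,\bigl[F(y)^{-1}F(t+y)\bigr]=E(t)\,\bigl[Z_y^{-1}M(t+y)\bigr].
\]
This is the factorization \eqref{fact} for the loop $W(y)$. So $k(t+y)$ is the curvature at $t$ of the solution generated by $W(y)$.

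Suppose that some derivative of $k$ is unbounded along points $t^{(l)}+y_l$ with $t^{(l)}$ bounded. By Proposition \ref{prop:weyl}(i) and Montel's theorem, we may assume that $t^{(l)}$ converges and that $W(y_l)$ converges to an element of $\G_-$, locally uniformly and in every expansion coefficient. The remainder bounds are uniform. Hence, for large $m$, the corresponding functions $\omega$ converge uniformly on $\Gamma$ and $\Gamma'$, with any prescribed polynomial weight and any prescribed number of $t$-derivatives. The limiting operator $T(v)$ is invertible by Proposition \ref{prop:fact}. By \eqref{N} and \eqref{M}, the derivatives of $M_1$ converge, and so do those of $k$. This is a contradiction.

For (iii), restrict to a compact time interval. By (ii), we can enlarge $c$ so that Lemma \ref{lem:evol} applies to both solutions. They have the same initial Weyl loop, hence the same $F$, and hence they coincide by \eqref{sym}. If $\br_0$ has period $L$, apply (iii) to $\br(x+L,\cdot)$, one time variable after another.
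\end{proof}

Since $n$ is arbitrary, and the solutions for different $n$ agree by (iii), the theorem covers the whole hierarchy.

\subsection{Discrete curves}
\begin{thm}[Completeness for finite discrete motions]\label{thm:dconv}
Let $\br_{p,q}\in\R^d$, $0\le p\le p_0$, $0\le q\le q_0$, satisfy \eqref{len} and \eqref{quad}, with $\br_{0,0}=0$, $a_p,b_q>0$ and $a_p\ne b_q$ for all $p,q$. Assume that, in each of the polygons $\br_{p,0}$ and $\br_{0,q}$, the edges of any given length are consecutive and no edge is the reverse of the preceding one. Then $\br_{p,q}=2\,\nabla_\xi\log\tau_{p,q}|_{t=0,\,\xi=0}$ for some $c>0$ and $g\in\G_-$.
\end{thm}

The assumption on lengths holds, for example, if $a_p$ and $b_q$ are constant, or if all lengths are distinct.

\begin{proof}
Take $c$ so small that all lengths are less than $2/c$. By \eqref{quad} it suffices to reproduce the two polygons. We start from $g=I$ and match their edges one at a time, moving away from the origin. Put $\nu=e_0+ie_1$. By \eqref{real}, the values of our loops at imaginary $\la$ permute the lines $\C(e_0+iu)$, where $u\in\R^d$ and $|u|=1$.

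Suppose that the next edge has length $a$, and that $l$ earlier edges have this length. Let $E$ and $M$ belong to its initial vertex, and put $\la_0=2i/a$. Choose a real polynomial $\varphi$ in $\la^{-2}$, without constant term, that vanishes to order exactly $l$ at $\la_0$ and to order at least $p_0+q_0$ at the other points $2i/a_p$, $2i/b_q$. Replace $g$ by $e^Xg$, where $X=\varphi\,z\wedge e_1$ and $z\in\R^{d-1}$.

If $\zeta(\la)$ is the eigenvalue of $E$ on $\nu$, then
\[
E^{-1}XE=\frac{\varphi}{2i}\bigl(\zeta^{-1}z\wedge\nu-\zeta\,z\wedge\bar\nu\bigr).
\]
The poles of $\zeta^{\pm1}$ are cancelled by $\varphi$, so $\exp(E^{-1}XE)\in\G_-$. The same holds at every vertex matched so far. Hence $F$, and therefore $\br$, is unchanged at these vertices, while $M$ becomes $\exp(E^{-1}XE)M$. By \eqref{dir}, the new edge is determined by the line spanned by
\[
M(\la_0)^{-1}\exp\bigl(-(E^{-1}XE)(\la_0)\bigr)\nu .
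\]

If $l=0$, then $E$ is regular at $\la_0$, and $e^{-X(\la_0)}$ rotates $e_1$ to an arbitrary unit vector as $z$ varies. So every direction is attained.

If $l\ge1$, then $\zeta$ has a pole of order $l$ at $\la_0$, and $(\varphi\zeta)(\la_0)$ is real and nonzero. After rescaling $z$, we have $(E^{-1}XE)(\la_0)=i\,z\wedge\bar\nu$, and
\[
\exp(-i\,z\wedge\bar\nu)\,\nu=(1+|z|^2)\,e_0+i\bigl((1-|z|^2)e_1-2z\bigr).
\]
This is inverse stereographic projection, which reaches every line $\C(e_0+iu)$ except $\C\bar\nu$. The preceding edge has length $a$. By \eqref{dir} with $-a$ in place of $a$, the line $\C M(\la_0)^{-1}\bar\nu$ corresponds to the step back to the preceding vertex. That direction is excluded by assumption.
\end{proof}

\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Time-derivatives of the $\tau$-function}
Let $g\in\G_-$, $j\le n$ and $E_s=e^{s\chi_jJ}$. We show that
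\begin{equation}\label{dD}
\frac{d}{ds}\cD(E_s,g)\Big|_{s=0}=-\operatorname{res}\tr\bigl((\partial_\la\Pi)\,g\bigr),\qquad
\Pi=(\chi_jg^{-1}J)_+ ,
\end{equation}
where $\operatorname{res}$ is the coefficient of $\la^{-1}$ in the expansion at infinity.

By \eqref{AB}, $\cD(E_s,g)=\det(1-\mathcal K_s)$, where $\mathcal K_s=\mathcal BP_+g^{-1}E_s\mathcal A$ acts on $L^2(\Gamma')$. Its kernel is
\begin{gather*}
\mathcal K_s(\mu,\la)=\frac1{2\pi i}\jp\mu^{-m/2}G_s(\mu,\la)\,E_s(\la)^{-1}(g-R)(\la)\jp\la^{m/2},\\
G_s(\mu,\la)=\frac1{2\pi i}\int_\Gamma\frac{g(z)^{-1}E_s(z)}{(z-\mu)(z-\la)}\,dz .
\end{gather*}
As $\mathcal K_s$ is a product of two Hilbert-Schmidt operators, its trace is the integral of $\tr\mathcal K_s(\la,\la)$. Cauchy's theorem in $D_-$ gives $G_0=0$.

Take $R_0$ from Lemma \ref{lem:tr} with $g-R_0=O(\la^{-4n})$, and write $f[\mu,\la]=(f(\mu)-f(\la))/(\mu-\la)$. Then
\[
G_s=(R_0^{-1}E_s)[\mu,\la]
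+\frac1{2\pi i}\int_\Gamma\frac{(g^{-1}-R_0^{-1})(z)E_s(z)}{(z-\mu)(z-\la)}\,dz .
\]
By \eqref{dist} and Cauchy's estimates, $G_s$ and its first two $s$-derivatives are bounded for $|s|\le1$ by a power of $\jp\mu\jp\la$ that is independent of $m$. For large $m$ it follows that $\mathcal K_s=O(s)$ in Hilbert-Schmidt norm, and that $\tr\mathcal K_s$ is differentiable. Hence $\det(1-\mathcal K_s)=1-\tr\mathcal K_s+O(s^2)$.

To compute $\partial_sG_s$ at $s=0$, write
\[
(g^{-1}-R_0^{-1})\chi_jJ=(\chi_jg^{-1}J-\Pi)-(\chi_jR_0^{-1}J-\Pi).
\]
Both brackets are $O(z^{-1})$. The first is holomorphic in $D_-$ and the second in $D_+$. Therefore $\partial_sG_s|_{s=0}=\Pi[\mu,\la]$, and
\[
\frac{d}{ds}\tr\mathcal K_s\Big|_{s=0}
=\frac1{2\pi i}\int_{\Gamma'}\tr\bigl((\partial_\la\Pi)(g-R)\bigr)\,d\la
=\operatorname{res}\tr\bigl((\partial_\la\Pi)\,g\bigr).
\]
For the last equality, subtract from $(\partial_\la\Pi)g$ and $(\partial_\la\Pi)R$ their common expansion down to $\la^{-1}$, and apply Cauchy's theorem on each side of $\Gamma'$. This proves \eqref{dD}.

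By the second identity in \eqref{coc}, $\partial_{t_j}\log\cD(E(t),g)$ is the right-hand side of \eqref{dD} with $M(t)$ in place of $g$. This is a polynomial in the entries of the smooth functions $M_l(t)$. So $\tau$ is smooth in $t$. For $j=1$ we have $\partial_\la\Pi=J$, and hence $4\,\partial_x\log\tau(t,0)=-\tr JM_1$.

\end{document}
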